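\documentclass[12pt]{amsart}

\usepackage[mathscr]{euscript}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\cA}{\cat{A}}
\newcommand{\cC}{\cat{C}}
\newcommand{\cE}{\cat{E}}
\newcommand{\cL}{\cat{L}}
\newcommand{\cM}{\cat{M}}
\newcommand{\cV}{\cat{V}}
\newcommand{\cX}{\cat{X}}
\newcommand{\cY}{\cat{Y}}
\newcommand{\cZ}{\cat{Z}}
\newcommand{\spaces}{\cat{S}}
\newcommand{\spectra}{{\cat{S}p}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
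\newcommand{\g}{\mathfrak{g}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Fam}{\operatorname{Fam}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Coalg}{\operatorname{Coalg}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\CE}{\operatorname{CE}}
\newcommand{\Free}{\operatorname{Free}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Topos}{\mathbb{T}\mathrm{opos}_\infty}
\newcommand{\Logos}{\mathbb{L}\mathrm{ogos}_\infty}
\newcommand{\Tens}{\mathbb{T}\mathrm{ens}}
\newcommand{\tinfty}{\texorpdfstring{$\infty$}{infinity}}

\begin{document}

\title[Infinitesimal $\infty$-toposes]{Tensor categories and the classification of infinitesimal \tinfty-toposes}
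\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the infinitesimal $\infty$-toposes, a class of thickenings of the point that includes the $\infty$-topos of parameterized spectra. In characteristic zero, and at each chromatic height, we prove that they are equivalent to nonunital presentably symmetric monoidal stable $\infty$-categories of that height. No finiteness or nilpotence hypothesis is needed. Integrally, those of a given finite order are comonadic over the nilpotent such $\infty$-categories. We deduce a Kock--Lawvere theorem for $\infty$-toposes, and a Taylor formula without remainder for arbitrary finitary functors.
\end{abstract}

\maketitle

In~\cite{Chi21}, Ching constructs a tangent structure, in the sense of~\cite{BBC21}, on the $\infty$-category $\Topos$ of $\infty$-toposes. It is represented by the $\infty$-topos $T(\spaces)$ of parameterized spectra, which therefore behaves like the spectrum of the ring of dual numbers. Ching asks how much more of Synthetic Differential Geometry can be found in $\Topos$. That subject rests on the Kock--Lawvere axiom~\cite{Koc06}, by which an infinitesimal space and its algebra of functions determine each other. Anel, Biedermann, Finster and Joyal~\cite{AJ21,ABFJ23} have developed a related analogy, in which $\infty$-toposes correspond to commutative rings and Goodwillie towers to adic completions.

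Our purpose is to show that, for infinitesimal $\infty$-toposes, the analogy with commutative algebra comes from an equivalence of $\infty$-categories. We call an $\infty$-topos \emph{infinitesimal} if its hypercomplete objects are just the constant ones, and each of its $\infty$-connective objects has a unique global section. Ching's objects $T^A(\spaces)$ are examples, as are the $\infty$-toposes of $n$-excisive functors on a pointed $\infty$-category. Moreover, every $\infty$-topos $\cX$ has a universal map to an infinitesimal one, which has the same pointed $\infty$-connective objects as $\cX$. These $\infty$-toposes thus record the ways in which Whitehead's theorem can fail for pointed objects.

The algebra attached to $\cX$ is the $\infty$-category $\m(\cX)$ of $\infty$-connective sheaves of spectra, under the smash product. It is a \emph{tensor category}, by which we mean a stable presentably symmetric monoidal $\infty$-category that need not have a unit. An infinitesimal $\infty$-topos is \emph{rational} if the loop objects of its $\infty$-connective objects are uniquely divisible. Our main result, Theorem~\ref{thm:main}, gives an equivalence
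\[ \m : \{\text{rational infinitesimal $\infty$-toposes}\}^{op} \simeq \{\text{rational tensor categories}\}. \]
It also gives such an equivalence at each prime and each chromatic height $h \geq 1$, with $T(h)$-local tensor categories on the right. The inverse sends $\cM$ to the $\infty$-topos $\Spf \cM$ of families of spectral Lie algebras in $\cM$.

In the rational case, Theorem~\ref{thm:KL} then describes the geometric morphisms in both directions between $\Spf\cM$ and an \emph{arbitrary} $\infty$-topos. This is our form of the Kock--Lawvere axiom. One consequence is that every reduced finitary functor of spectra is equal to its Taylor series on rational $\infty$-connective sheaves, with no analyticity assumption.

Integrally, $\m$ is not a complete invariant. Theorem~\ref{thm:integral} identifies the missing structure for $\infty$-toposes of finite order: those of order at most $n$ are the coalgebras for a specific comonad on tensor categories with vanishing $(n+1)$-fold products. That comonad is the identity where $n!$ is invertible. We do not classify the infinitesimal $\infty$-toposes that have neither finite order nor a single height.

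We build on several earlier results. Hoyois~\cite{Hoy19} characterized Joyal's \emph{loci}, the $\infty$-categories whose families form an $\infty$-topos, and observed that they yield thickenings of the point. His examples include the presentable stable $\infty$-categories, which appear here as the tensor categories with zero product. Our definition is also a strengthening of Schreiber's infinitesimal cohesion~\cite{Sch13}. The deep inputs to Theorem~\ref{thm:main} are the Lie algebra models of Quillen~\cite{Qui69} and Heuts~\cite{Heu21b}. Blans and Heuts~\cite{BH26} show that spectral Lie algebras share many properties with pointed spaces, including a version of Mather's second cube lemma, which is close to one half of the descent property in Proposition~\ref{prop:lie}. The main point of our classification is the converse: the topos axioms force the Lie algebra description, and every geometric morphism comes from a tensor functor. The statement is modelled on the Lurie--Pridham theorem~\cite{Lur11,Pri10}. The work closest to Theorem~\ref{thm:integral} is Heuts's description of Goodwillie towers of compactly generated $\infty$-categories by Tate diagonals~\cite{Heu21a}, together with the nilpotent Koszul duality of Francis and Gaitsgory~\cite{FG12}.

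The paper is organized as follows. Section~\ref{sec:inf} introduces infinitesimal $\infty$-toposes and their tensor categories, and Section~\ref{sec:lie} constructs $\Spf\cM$. We prove the classification at a fixed height in Section~\ref{sec:class}, and the integral result in Section~\ref{sec:order}. Section~\ref{sec:KL} returns to arbitrary $\infty$-toposes and the geometric tangent structure, and ends with some calculations.

\section{Infinitesimal \tinfty-toposes} \label{sec:inf}

In this section we reduce the study of an infinitesimal $\infty$-topos to that of its $\infty$-connective objects, and we give a universal property for its tensor category.

We use the size conventions of~\cite{Chi21}. We write $\Fun^*$ for functors that preserve small colimits and finite limits; these are the morphisms of $\Logos \simeq \Topos^{op}$. The constant sheaf functor of an $\infty$-topos is $\Delta$, and its right adjoint is $\Gamma$. A diagram or colimit is \emph{contractible} if it is indexed by a small weakly contractible $\infty$-category. If $\cL$ is pointed, a colimit-preserving functor $\cL \to \cZ_*$ is the same as a functor $\cL \to \cZ$ that preserves the terminal object and contractible colimits.

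\begin{definition} \label{def:inf}
An $\infty$-topos $\cE$ is \emph{infinitesimal} if
\begin{enumerate}
\item $\Delta: \spaces \to \cE$ is an equivalence onto the full subcategory of hypercomplete objects;
\item $\Gamma(X)$ is contractible for every $\infty$-connective object $X$.
\end{enumerate}
\end{definition}

A diagram of maps $(Y_i \to X_i)$ in a pointed $\infty$-category has \emph{constant fibre} if all of its transition squares induce equivalences on fibres.

\begin{definition}
An \emph{infinitesimal locus} is a pointed presentable $\infty$-category $\cL$ with the following properties.
\begin{enumerate}
\item[(L1)] For each $X$, the fibre functor $\cL_{/X} \to \cL$ is conservative.
\item[(L2)] For each contractible diagram $(Y_i \to X_i)$ with constant fibre, the maps
\[ \fib(Y_i \to X_i) \to \fib(\colim Y_i \to \colim X_i) \]
are equivalences.
\end{enumerate}
The morphisms between such loci are the functors in $\Fun^*$.
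\end{definition}

Given (L1), a square is a pullback if and only if it induces an equivalence on fibres. Condition (L2) then says that the colimit of a cartesian transformation of contractible diagrams is cartesian. It also implies that contractible colimits are universal: for $Y \to X = \colim X_i$, the map $\colim (X_i \times_X Y) \to Y$ is an equivalence on fibres over $X$. So, given (L1), condition (L2) holds if and only if contractible colimits are van Kampen.

\begin{example}
For an $\infty$-topos $\cX$, let $\cX_*^\infty$ be the $\infty$-category of pointed $\infty$-connective objects; compare~\cite[Ex.~8]{Hoy19}. It is the kernel of hypercompletion on $\cX_*$, so it is presentable and closed under colimits and finite limits. Each basepoint $* \to X$ is an effective epimorphism, which gives (L1), and descent in $\cX$ gives (L2). We call $\cX_*^\infty$ the \emph{locus of $\cX$}.
\end{example}

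Let $\Fam(\cL) \to \spaces$ be the cartesian fibration with fibres $\Fun(B,\cL)$. It is the free completion of $\cL$ under colimits indexed by spaces, and contains $\cL$ as the fibre over a point. For presentable $\cL$, Hoyois~\cite[Cor.~5]{Hoy19} proves that $\Fam(\cL)$ is an $\infty$-topos if and only if contractible colimits in $\cL$ are van Kampen. For an $\infty$-topos $\cX$, descent identifies $\Fam(\cX)$ with the $\infty$-category of pairs $(B, X \to \Delta B)$.

\begin{lemma} \label{lem:fam}
Let $\cL$ and $\cZ$ be presentable. Restriction identifies the colimit-preserving functors $\Fam(\cL) \to \cZ$ with the functors $f: \cL \to \cZ$ that preserve contractible colimits. If $\cZ$ is cartesian closed, the extension of $f$ preserves finite products exactly when $f$ does. If $\cZ$ is an $\infty$-topos, the same holds for finite limits.
\end{lemma}
\begin{proof}
The colimit of a diagram of families $(B_i,X_i)$ has base $B = \colim B_i$. Its value at $b \in B$ is the colimit of the $X_i$ over the Grothendieck construction of $i \mapsto B_i \times_B \{b\}$, which is weakly contractible. A finite limit of families has base $\lim B_i$, and its values are limits of values. Therefore $\cL \to \Fam(\cL)$ preserves contractible colimits and finite limits. Also, $\Fam(f)$ preserves colimits if $f$ preserves contractible ones, and it preserves finite products or finite limits if $f$ does.

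The extension of $f$ is the composite of $\Fam(f)$ with $\colim: \Fam(\cZ) \to \cZ$. The latter is a left adjoint, and it preserves finite products when $\cZ$ is cartesian closed. When $\cZ$ is an $\infty$-topos it is the left exact functor $(B, X \to \Delta B) \mapsto X$.
\end{proof}

\begin{proposition} \label{prop:loci}
The constructions $\cE \mapsto \cE_*^\infty$ and $\cL \mapsto \Fam(\cL)$ are inverse equivalences between infinitesimal $\infty$-toposes, as a full subcategory of $\Logos$, and infinitesimal loci. For every $\infty$-topos $\cX$ we have
\[ \Fun^*(\Fam(\cL),\cX) \simeq \Fun^*(\cL,\cX_*^\infty). \]
\end{proposition}
\begin{proof}
Let $\cL$ be an infinitesimal locus, so that $\Fam(\cL)$ is an $\infty$-topos. The functor sending $B$ to the zero family over $B$ is fully faithful, and is both left and right adjoint to the projection. These two functors are therefore $\Delta$ and $\Gamma$.

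For $X \in \cL$, the image of $* \to X$ is a subobject that lies in $\cL$. Its inclusion has zero fibre, so by (L1) the map $* \to X$ is an effective epimorphism. The same applies to each $\Omega^kX$, so $X$ is $\infty$-connective. A map inverted by $\Gamma$ is a family of maps in $\cL$, and hence is $\infty$-connective. Conversely $\Gamma$ inverts $\infty$-connective maps, since $\spaces$ is hypercomplete. Thus $\Gamma$ is the hypercompletion, and $\Fam(\cL)$ is infinitesimal with locus $\cL$.

If $\cE$ is infinitesimal, the unit of hypercompletion identifies $\cE$ with the $\infty$-category of pairs $(B, X \to \Delta B)$ in which the map is $\infty$-connective. These are the families of $\infty$-connective objects, and such objects are uniquely pointed. So $\cE \simeq \Fam(\cE_*^\infty)$. The displayed equivalence follows from Lemma~\ref{lem:fam}, because morphisms in $\Logos$ preserve $\infty$-connective objects.
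\end{proof}

\begin{example} \label{ex:exc}
Let $\mathsf{C}$ be small, pointed and finitely cocomplete. The $\infty$-topos $\Exc^n(\mathsf{C},\spaces)$ consists of families of reduced $n$-excisive functors~\cite{Hoy19}. Those functors satisfy (L1). Indeed, each layer of the Taylor tower is a left exact functor to a stable $\infty$-category, and the layers detect equivalences by Goodwillie's delooping theorem~\cite[2.1, 2.2]{Goo03}. So $\Exc^n(\mathsf{C},\spaces)$ is infinitesimal. The same argument applies to Ching's $T^A(\spaces)$, whose objects are particular $n$-excisive functors of $n$ pointed finite spaces. The locus of $T(\spaces)$ is $\spectra$.
\end{example}

The next lemma explains why morphisms of infinitesimal $\infty$-toposes can be described in purely multiplicative terms.

\begin{lemma} \label{lem:products}
A functor $f$ between infinitesimal loci that preserves colimits and finite products also preserves finite limits.
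\end{lemma}
\begin{proof}
By (L1) it suffices to treat the fibre of a map $Y \to X$. Let $X_\bullet$ be the \v{C}ech nerve of $* \to X$, and put $Y_\bullet = Y \times_X X_\bullet$. These have realizations $X$ and $Y$. Each vertex of $[k]$ gives an equivalence $Y_k \to Y_0 \times X_k$, and hence an equivalence $fY_k \to fY_0 \times fX_k$. So $fY_\bullet \to fX_\bullet$ has constant fibre, and (L2) identifies $fY_0$ with the fibre of $fY \to fX$.
\end{proof}

\begin{definition}
A \emph{tensor category} is a nonunital commutative algebra $\cM$ in the $\infty$-category of presentable stable $\infty$-categories and colimit-preserving functors. These form an $\infty$-category $\Tens$, whose morphisms we call \emph{tensor functors}. We write $\Fun^\otimes$ for the $\infty$-category of tensor functors, and $\cM^+ = \spectra \times \cM$ for the unitalization~\cite[Sec.~5.4.4]{HA}.

Let $\Coalg(\cM)$ be the $\infty$-category of coaugmented cocommutative coalgebras $A = \mathbf{1} \oplus \bar{A}$ in $\cM^+$ with $\bar{A} \in \cM$. It is pointed, and it is presentable by~\cite[Sec.~3.1]{Ell}. Its products are tensor products, and the functor $A \mapsto \bar{A}$ is conservative and preserves colimits.
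\end{definition}

\begin{definition}
For an $\infty$-topos $\cX$, let $\m(\cX) = \spectra(\cX_*^\infty)$ be the kernel of hypercompletion on $\spectra(\cX) = \spectra \otimes \cX$. It is an ideal for the smash product, so we obtain a functor
\[ \m: \Logos \to \Tens. \]
For an infinitesimal locus we put $\m(\cL) = \m(\Fam(\cL))$. The map $\Fam(\cX_*^\infty) \to \cX$ in $\Logos$ induces an equivalence $\m(\cX_*^\infty) \simeq \m(\cX)$.
\end{definition}

\begin{proposition} \label{prop:univ}
Let $\cE$ be an infinitesimal $\infty$-topos with locus $\cL$. Then $\m(\cE)^+ \simeq \spectra(\cE)$. Tensor functors $G: \m(\cE) \to \cM$ correspond, naturally in $\cE$ and $\cM$, to functors $\cL \to \Coalg(\cM)$ that preserve colimits and finite products. The functor corresponding to $G$ lifts $G\Sigma^\infty: \cL \to \cM$.
\end{proposition}
\begin{proof}
On spectrum objects, $\Delta$ is still fully faithful and adjoint to $\Gamma$ on both sides. So $\spectra(\cE)$ is the product of the image of $\Delta$ and the kernel of $\Gamma$. This says that the canonical map $\m(\cE)^+ \to \spectra(\cE)$ is an equivalence.

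Now let $\cC$ be a stable presentably symmetric monoidal $\infty$-category with unit, and let $\cZ$ be the cartesian closed $\infty$-category of cocommutative coalgebras in $\cC$. The following kinds of colimit-preserving functor are equivalent data:
\begin{enumerate}
\item tensor functors $\m(\cE) \to \cC$;
\item unital symmetric monoidal functors $\spectra \otimes \cE \to \cC$, or equivalently $\cE \to \cC$;
\item functors $\cE \to \cZ$ that preserve finite products;
\item functors $\cL \to \cZ_*$ that preserve finite products.
\end{enumerate}
Here we have used, in turn, the first paragraph, the fact that the monoidal structure on $\cE$ is cartesian (see~\cite[Secs.~2.4.3, 3.2.4]{HA}), and Lemma~\ref{lem:fam}. To finish, apply this to $\cM^+ \to \spectra$ and take fibres over the zero functor.
\end{proof}

\section{Spectral Lie algebras} \label{sec:lie}

The aim of this section is to realize each tensor category $\cM$ as $\m$ of an infinitesimal $\infty$-topos.

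Let $\mathbf{L}$ be the spectral Lie operad~\cite{Chi05}, graded so that $\mathbf{L}(k)$ is the $k$th derivative of the identity on pointed spaces. The $\infty$-category $\Lie(\cM)$ of $\mathbf{L}$-algebras is pointed and presentable. The forgetful functor $u: \Lie(\cM) \to \cM$ is conservative and preserves limits and sifted colimits. Its left adjoint $\Free$ yields the monad
\[ \mathbf{L}(V) = \bigoplus_{k \geq 1} (\mathbf{L}(k) \otimes V^{\otimes k})_{h\Sigma_k}. \]
A tensor functor induces a functor on Lie algebras that commutes with $u$ and $\Free$, and preserves colimits and finite limits.

The trivial algebra functor $\cM \to \Lie(\cM)$ has a left adjoint $\CE$, the Chevalley--Eilenberg functor. It is given by the bar construction $\CE(\g) = |\mathbf{L}^{\bullet}(u\g)|$, and $\CE \circ \Free \simeq \id$. We quote one fact from Koszul duality: $\CE$ lifts, naturally in $\cM$, to a functor
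\begin{equation} \label{eq:CE} \CE_+: \Lie(\cM) \to \Coalg(\cM) \end{equation}
that preserves colimits and finite products. See~\cite[Secs.~3--4]{FG12} and~\cite{Knu18} for the construction, and~\cite[5.4]{Hei24}, applied to $\cM^+$, for products.

\begin{proposition} \label{prop:lie}
For each tensor category $\cM$, the $\infty$-category $\Lie(\cM)$ is an infinitesimal locus.
\end{proposition}
\begin{proof}
Since $\cM$ is stable, the properties of $u$ give (L1), and also (L2) for simplicial diagrams. We prove (L2) in general by a standard degeneration to trivial algebras, as in~\cite[Ch.~6]{GR17}.

Let $\Fil\cM$ and $\Gr\cM$ consist of the sequences $V_1 \to V_2 \to \cdots$ and the graded objects $(V_w)_{w \geq 1}$ in $\cM$, with Day convolution. There are tensor functors
\[ \colim: \Fil\cM \to \cM, \qquad \gr: \Fil\cM \to \Gr\cM, \]
and $\gr$ is conservative. The right adjoint $c$ of $\colim$ forms constant sequences. This adjunction lifts to Lie algebras, with $\colim \circ\, c \simeq \id$. Let $D$ be a contractible diagram of maps in $\Lie(\cM)$ with constant fibre. Then $cD$ and $\gr cD$ have constant fibre. If (L2) holds for $\gr cD$, then it holds for $cD$, and hence for $D$. So it suffices to treat a diagram $(Y_i \to X_i)$ in $\Lie(\Gr\cM)$ whose objects are concentrated in weight one.

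We first show that $\CE$ is conservative on $\Lie(\Gr\cM)$. Suppose $f$ is an equivalence in weights less than $w$. The weight $w$ part of a higher tensor power involves only lower weights, so the degeneracies give equivalences $\cof(uf)_w \simeq \cof(\mathbf{L}^k uf)_w$ for all $k$. Hence $\cof(\CE f)_w \simeq \cof(uf)_w$, and conservativity follows by induction on $w$. Since $\CE_+$ takes products to tensor products, we deduce that each functor $- \times Z$ on $\Lie(\Gr\cM)$ preserves contractible colimits.

The Lie algebras concentrated in weight one are trivial, and form a full subcategory that $u$ identifies with $\cM$. Our diagram of fibres is constant at some object $F$. Writing $Z$ for the suspension of $F$ in $\cM$, we therefore have a cocone $X_i \to Z$ with $Y_i \simeq X_i \times_Z 0$ naturally in $i$.

Let $Z_\bullet$ be the \v{C}ech nerve of $0 \to Z$. Put $X = \colim X_i$, $Y = \colim Y_i$ and
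\[ X'_\bullet = \colim_i (X_i \times_Z Z_\bullet). \]
Then $X'_0 = Y$. Since $u$ preserves realizations, $|Z_\bullet| \simeq Z$ and $|X_i \times_Z Z_\bullet| \simeq X_i$, so $|X'_\bullet| \simeq X$. Each vertex of $[k]$ gives equivalences $X_i \times_Z Z_k \simeq Y_i \times Z_k$, and hence $X'_k \simeq Y \times Z_k$. Thus $X'_\bullet \to Z_\bullet$ has constant fibre. The simplicial case of (L2) gives $Y \simeq X \times_Z 0$. It follows that $Y_i \simeq X_i \times_X Y$, as required.
\end{proof}

\begin{definition}
Define $\Spf: \Tens \to \Logos$ by $\Spf\cM = \Fam(\Lie(\cM))$.
\end{definition}

\begin{proposition} \label{prop:mSpf}
There is a natural equivalence of tensor categories $\m(\Spf\cM) \simeq \cM$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:univ}, the functor~(\ref{eq:CE}) determines a natural tensor functor $G: \m(\Spf\cM) \to \cM$ with $G\Sigma^\infty\Free \simeq \id$. It is enough to show that
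\[ \Sigma^\infty\Free: \cM \to \spectra(\Lie(\cM)) \]
is an equivalence. Its right adjoint $u\Omega^\infty$ is conservative because $\cM$ is stable. Filtered colimits commute with finite limits in $\Lie(\cM)$, so the unit is the map
\[ V \to \colim_j \Omega^j \mathbf{L}(\Sigma^jV). \]
For $k \geq 2$ the maps $\Sigma(V^{\otimes k}) \to (\Sigma V)^{\otimes k}$ are nonequivariantly null. The summands of degree $k \geq 2$ therefore contribute nothing to the colimit, and the unit is an equivalence.
\end{proof}

\section{The classification at a fixed height} \label{sec:class}

We now show that, at each height, the functor $\Spf$ accounts for all infinitesimal $\infty$-toposes and all morphisms between them. The method is to apply the equivalences of Quillen and Heuts to sheaves. Their connectivity hypotheses hold automatically for $\infty$-connective objects.

Put $T(0) = H\Q$. For $h \geq 1$, fix a prime $p$ and let $T(h)$ be a $v_h$-telescope. Choose a finite $p$-local suspension space $W$ of type $h+1$, and let $d \geq 2$ be the degree of its lowest homotopy group. Choose also a finite $p$-local $d$-connected space $V$ of type $h$ with a $v_h$ self-map, suspended enough that~(\ref{eq:BK}) below holds. We write $M_\ell = S^1 \cup_\ell e^2$, and $X^K$ for the cotensor of $X$ by a pointed space $K$.

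\begin{definition} \label{def:height}
Let $\cL$ be a pointed presentable $\infty$-category. An object $X$ is \emph{rational} if $X^{M_\ell} \simeq *$ for every prime $\ell$, and $\cL$ is \emph{rational}, or has \emph{height $0$}, if all of its objects are. We say that $\cL$ has \emph{height $h \geq 1$} if, for all $X \in \cL$,
\begin{enumerate}
\item $X^W \simeq *$, and $X^{M_\ell} \simeq *$ for each prime $\ell \neq p$;
\item $X^V \simeq *$ implies $X \simeq *$.
\end{enumerate}
An infinitesimal $\infty$-topos has height $h$ if its locus does. (Theorem~\ref{thm:main} shows that this notion is independent of $V$ and $W$.)
\end{definition}

\begin{lemma} \label{lem:local}
A presentable stable $\infty$-category $\cM$ has height $h$ if and only if its mapping spectra are $T(h)$-local. In that case $\cM \to \spectra_{T(h)} \otimes \cM$ is an equivalence, and we call $\cM$ \emph{$T(h)$-local}.
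\end{lemma}
\begin{proof}
The first claim is clear for $h = 0$. For $h \geq 1$, condition (1) says that the mapping spectra are $L_h^f$-local, and (2) says that the objects $V \wedge M$ generate $\cM$. The spectrum $\operatorname{map}(V \wedge M,N) = \operatorname{map}(M,N)^V$ is the smash product of an $L_h^f$-local spectrum with a finite type $h$ spectrum, so it is $T(h)$-local. All mapping spectra are obtained from these by limits. The converse holds because $\spectra_{T(h)}$ satisfies (1) and (2). The last claim follows by identifying $\spectra_{T(h)} \otimes \cM$ with the limit-preserving functors $\cM^{op} \to \spectra_{T(h)}$.
\end{proof}

We next recall how \emph{finitary} functors, those preserving filtered colimits, act on sheaves. Let $\cA$ be compactly generated. The injective $\infty$-topos $\Fun^\omega(\cA,\spaces)$ of~\cite[3.4]{Chi21} classifies $\cA$-valued sheaves:
\[ \cA(\cX) := \Fun^*(\Fun^\omega(\cA,\spaces),\cX) \simeq \cA \otimes \cX. \]
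A finitary functor $F: \cA \to \cat{B}$ between compactly generated $\infty$-categories therefore induces
\[ F_{\cX}: \cA(\cX) \to \cat{B}(\cX). \]
This construction is natural in $\cX \in \Logos$, and respects composites and natural transformations. If $\cX$ is a left exact localization of presheaves on $\mathsf{C}$, then $\cA(\cX)$ is a localization of $\Fun(\mathsf{C}^{op},\cA)$, and $F_{\cX}$ applies $F$ to sections and then sheafifies.

For pointed $\cA$, let $\cA(\cX)^\infty$ consist of the objects whose hypercompletion is zero. If $F$ is reduced, then $F_{\cX}$ preserves these subcategories, by naturality.

\begin{lemma} \label{lem:sheaves}
For $\cV = \spectra_{T(h)}$ there is an equivalence $\Lie(\cV)(\cX) \simeq \Lie(\cV \otimes \cX)$, natural in $\cX$.
\end{lemma}
\begin{proof}
Put $\cA = \Lie(\cV)$. The inclusion of the compact objects $\cA^\omega \to \Lie(\cV)$ is a Lie algebra in $\cV \otimes \Fun^\omega(\cA,\spaces)$. Pulling it back defines a natural functor $\cA(\cX) \to \Lie(\cV \otimes \cX)$. For presheaves on $\mathsf{C}$, this is the identity of $\Fun(\mathsf{C}^{op},\Lie(\cV))$. In general, both sides are localizations of such an $\infty$-category. Their forgetful functors to $\cV \otimes \cX$ are conservative and commute with sheafification, so both localizations invert the same maps.
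\end{proof}

Here is the form in which we use the theorems of Quillen and Heuts. We write $Z\langle d \rangle$ for the $d$-connected cover of a pointed space $Z$. For $h \geq 1$, let $PZ$ be the $W$-nullification of the $p$-localization of $Z\langle d \rangle$.

\begin{proposition}[Quillen; Bousfield, Heuts] \label{prop:QH}
There are reduced finitary functors
\[ \lambda: \spaces_* \to \Lie(\spectra_{T(h)}), \qquad \mu: \Lie(\spectra_{T(h)}) \to \spaces_* \]
with the following properties.
\begin{enumerate}
\item If $h = 0$, then $\mu\lambda Z \simeq Z\langle 1 \rangle_{\Q}$ and $\lambda\mu\g \simeq \tau_{\geq 2}\g$ naturally.
\item If $h \geq 1$, then $\lambda\mu \simeq \id$, and there is a natural map $\mu\lambda Z \to PZ$ that is inverted by $\Map_*(V,-)$.
\end{enumerate}
\end{proposition}
\begin{proof}
With our grading, Quillen~\cite{Qui69} identifies simply connected pointed rational spaces with the $2$-connective objects of $\Lie(\spectra_{\Q})$. For (1), precompose that equivalence with $Z \mapsto Z\langle 1 \rangle_{\Q}$, and its inverse with the coreflection $\tau_{\geq 2}$.

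For (2) we use the following results of Bousfield~\cite{Bou01}; see~\cite[Secs.~2, 3]{Heu21b}. The functor $P$ takes values in the $\infty$-category $\cat{P}$ of $d$-connected $p$-local $W$-null spaces, which is presentable and closed under filtered colimits in $\spaces_*$. The maps $Z \leftarrow Z\langle d \rangle \to PZ$ are $v_h$-periodic equivalences. For $Z \in \cat{P}$ the self-map of $V$ acts invertibly on $\Map_*(V,Z)$, so that
\begin{equation} \label{eq:BK} \Map_*(V,Z) \simeq \Omega^\infty\big((\Phi Z)^V\big), \end{equation}
where $\Phi$ is the Bousfield--Kuhn functor. Thus the $v_h$-periodic equivalences in $\cat{P}$ are the maps inverted by $\Map_*(V,-)$.

Let $\cat{N} \subseteq \cat{P}$ be generated under colimits by the compact object $PV$. The coreflection $r: \cat{P} \to \cat{N}$ is finitary and inverts exactly those same maps. It follows that $rP$ exhibits $\cat{N}$ as the localization of $p$-local pointed spaces at the $v_h$-periodic equivalences. Heuts~\cite[2.2, 2.6]{Heu21b} identifies that localization with $\Lie(\spectra_{T(h)})$. Take $\lambda = rP$, take $\mu$ to be the inclusion of $\cat{N}$, and use the counit $rPZ \to PZ$.
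\end{proof}

\begin{theorem} \label{thm:main}
Let $h \geq 0$. The functors $\m$ and $\Spf$ are inverse equivalences between
\begin{enumerate}
\item the full subcategory of $\Logos$ on the infinitesimal $\infty$-toposes of height $h$;
\item the full subcategory of $\Tens$ on the $T(h)$-local tensor categories.
\end{enumerate}
For $\cE,\cE'$ as in (1), we moreover have $\Fun^*(\cE,\cE') \simeq \Fun^\otimes(\m(\cE),\m(\cE'))$.
\end{theorem}
\begin{proof}
Cotensors are computed termwise in spectrum objects, and on underlying objects in Lie algebras. So, by Lemma~\ref{lem:local}, both functors restrict as stated. In view of Propositions~\ref{prop:loci} and~\ref{prop:mSpf}, we need a natural equivalence $\cL \simeq \Lie(\m(\cE))$ for $\cE$ infinitesimal of height $h$ with locus $\cL$.

Put $\cV = \spectra_{T(h)}$. Proposition~\ref{prop:univ} gives $\cV \otimes \cE \simeq \cV \times (\cV \otimes \m(\cE))$, with hypercompletion the first projection. By Lemma~\ref{lem:local}, the natural tensor functor $\m(\cE) \to \cV(\cE)^\infty$ is then an equivalence. Lemma~\ref{lem:sheaves} now identifies $\Lie(\cV)(\cE)^\infty$ with $\Lie(\m(\cE))$. Since $\spaces_*(\cE)^\infty = \cL$, we obtain functors
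\[ \lambda_{\cE}: \cL \to \Lie(\m(\cE)), \qquad \mu_{\cE}: \Lie(\m(\cE)) \to \cL \]
which are natural in $\cE$. We show that they are inverse.

Present $\cE$ as a left exact localization of presheaves on $\mathsf{C}$, and regard $X \in \cL$ as a presheaf of pointed spaces. We make two observations. First, sheafification commutes with connected covers, so the sheafification of $c \mapsto X(c)\langle k \rangle$ is $X$ for every $k$. Second, $X^K \simeq *$ implies $\Map_*(K,X(c)) \simeq *$ for all $c \in \mathsf{C}$. For $K = M_\ell$, this makes $\pi_jX(c)$ uniquely $\ell$-divisible for $j \geq 2$.

Suppose $h = 0$. Then each $X(c)\langle 1 \rangle$ is already rational, so $\mu_{\cE}\lambda_{\cE}X \simeq X$. For $\g \in \Lie(\m(\cE))$, the map $\lambda_{\cE}\mu_{\cE}\g \to \g$ is the $2$-connective cover on underlying sheaves of spectra. It is an equivalence because $u\g$ is $\infty$-connective.

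Suppose $h \geq 1$. Then $\lambda_{\cE}\mu_{\cE} \simeq \id$. Each $X(c)\langle d \rangle$ is $p$-local, and it is $W$-null because $\Map_*(W,X(c)) \simeq *$ and $W$ is $(d-1)$-connected. Hence $P_{\cE}X \simeq X$. The resulting map $\mu_{\cE}\lambda_{\cE}X \to X$ lies in $\cL$. It is inverted by $(-)^V$, since sheafification commutes with finite cotensors. Its fibre is therefore zero by Definition~\ref{def:height}(2), and it is an equivalence by (L1).

For the last claim, let $K$ be a small $\infty$-category. The $\infty$-topos $\Fun(K,\cE')$ has locus $\Fun(K,(\cE')_*^\infty)$, which has height $h$, and it has tensor category $\Fun(K,\m(\cE'))$. Applying the equivalence to maps from $\cL$ into that locus shows that the two functor $\infty$-categories receive the same space of maps from $K$, naturally in $K$.
\end{proof}

\section{\tinfty-toposes of finite order} \label{sec:order}

In this section we work integrally, and replace the condition on height by nilpotence. For a tensor category $\cM$, let $\cM^j$ be the localizing subcategory generated by the $j$-fold tensor products.

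\begin{definition}
A tensor category $\cM$ has \emph{order at most $n$} if $\cM^{n+1} = 0$. An infinitesimal locus, or its $\infty$-topos, has \emph{order at most $n$} if every smash product of $n+1$ objects of the locus is zero. We write $\Tens^{\leq n}$ and $\Logos^{\leq n}$ for the resulting full subcategories.
\end{definition}

For example, the $\infty$-topos $\Exc^n(\mathsf{C},\spaces)$ of Example~\ref{ex:exc} has order at most $n$; see~\cite[Sec.~3]{Goo03}. Suspension spectra generate $\m(\cE)$, so $\m$ restricts to a functor $\Logos^{\leq n} \to \Tens^{\leq n}$. We start by constructing its right adjoint. Cofibres of coalgebra maps are taken on underlying objects.

\begin{lemma} \label{lem:cobar}
Let $\cM \in \Tens^{\leq n}$.
\begin{enumerate}
\item Contractible colimits in $\Coalg(\cM)$ are universal.
\item Let $g: A \to A'$ be a map in $\Coalg(\cM)_{/C}$, and let $g_0$ be the induced map on fibres over $C$. If $\cof(g) \in \cM^j$, then the fibre of $\cof(g_0) \to \cof(g)$ lies in $\cM^{j+1}$.
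\end{enumerate}
\end{lemma}
\begin{proof}
A pullback $A \times_C B$ is the totalization of the cosimplicial coalgebra $A \otimes C^{\otimes \bullet} \otimes B$. The Tot tower of the underlying cosimplicial object has layers
\[ \Omega^k(A \otimes \bar{C}^{\otimes k} \otimes B), \qquad k \geq 0. \]
These vanish for $k > n$, so the underlying totalization is preserved by every exact functor.

Consider the exact symmetric monoidal embedding $\cM^+ \to \operatorname{Pro}(\cM^+)$, formed in a larger universe. The tensor product on the target preserves limits, so totalizations of coalgebras there are computed on underlying objects, by the dual of~\cite[3.2.3.1]{HA}. In our case the result lies in $\cM^+$. Hence the underlying object of $A \times_C B$ has a natural finite filtration with the displayed layers.

Each layer preserves contractible colimits in $A$, which proves (1). Taking $B = \mathbf{1}$, the fibre in (2) has a finite filtration with layers $\Omega^k(\cof(g) \otimes \bar{C}^{\otimes k})$ for $k \geq 1$. These lie in $\cM^{j+1}$.
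\end{proof}

\begin{proposition} \label{prop:coalg}
For $\cM \in \Tens^{\leq n}$, the $\infty$-category $\Coalg(\cM)$ is an infinitesimal locus of order at most $n$.
\end{proposition}
\begin{proof}
If $g_0$ is an equivalence in Lemma~\ref{lem:cobar}(2), then by induction $\cof(g) \in \cM^{n+1} = 0$. This proves (L1).

Let $(Y_i \to X_i)$ be a contractible diagram with constant fibre and with colimit $Y \to X$. Consider the maps $g_i: Y_i \to X_i \times_X Y$ over $X_i$, and put $Q_i = \cof(g_i)$ and $R_i = \cof((g_i)_0)$. Lemma~\ref{lem:cobar}(1) gives $\colim Q_i = 0$. The transition maps of $(R_i)$ are equivalences, so each $R_i$ is equivalent to $\colim R_i$.

Suppose all $Q_i$ lie in $\cM^j$. Then the fibres of the maps $R_i \to Q_i$ lie in $\cM^{j+1}$. So does their colimit, which is $\colim R_i$. Hence all $R_i$, and then all $Q_i$, lie in $\cM^{j+1}$. By induction each $g_i$ is an equivalence, which proves (L2). The claim about order follows from $\overline{A \wedge B} \simeq \bar{A} \otimes \bar{B}$.
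\end{proof}

The next proof uses the description of excision by fibrewise joins from~\cite{ABFJ18}.

\begin{lemma} \label{lem:conservative}
The functor $\m: \Logos^{\leq n} \to \Tens^{\leq n}$ is conservative.
\end{lemma}
\begin{proof}
Let $\cE \in \Logos^{\leq n}$ have locus $\cL$. We first show that each $X \in \cL$ is built by finite limits from objects $\Omega^\infty E$ with $E \in \m(\cE)$.

The morphism $e: \Fun^\omega(\spaces_*,\spaces) \to \cE$ classifying $X$ sends $F$ to $F_{\cE}(X)$. A finitary functor is $n$-excisive exactly when it is local for the maps
\[ \colim_{S \neq \varnothing} \Map_*(K_S,-) \to \Map_*(K_\varnothing,-), \]
where $K$ is a strongly cocartesian $(n+1)$-cube of pointed finite spaces. The image of this map under $e$ is the fibrewise join of the $n+1$ maps $X^{K_{\{i\}}} \to X^{K_\varnothing}$ in $\cL$. Its fibre is the join of their fibres, which is the $n$-fold suspension of an $(n+1)$-fold smash product, and so is zero. By (L1), $e$ inverts the map. Hence $e$ inverts $F \to P_nF$ for every $F$, and $X \simeq (P_n\id)_{\cE}(X)$.

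By~\cite[2.1, 2.2]{Goo03} there are fibre sequences $P_k\id \to P_{k-1}\id \to \Omega^\infty R_k$, with $R_k: \spaces_* \to \spectra$ reduced and finitary. Applying $e$ proves the claim.

Now let $f: \cL \to \cL'$ be a morphism of loci of order at most $n$ for which $\m(f)$ is an equivalence. Since $f$ commutes with the adjunction $\Sigma^\infty \dashv \Omega^\infty$, it induces equivalences on the spaces $\Map(X,\Omega^\infty E)$. By the claim for $\cL$, it is fully faithful. Its image is then closed under finite limits and contains each $\Omega^\infty E'$. By the claim for $\cL'$, it is essentially surjective.
\end{proof}

\begin{theorem} \label{thm:integral}
The functor
\[ \m: \Logos^{\leq n} \to \Tens^{\leq n} \]
is comonadic. Its right adjoint is $\cM \mapsto \Fam(\Coalg(\cM))$, so the comonad is $\cM \mapsto \spectra(\Coalg(\cM))$. It restricts to an equivalence between the $\cE$ for which $n!$ is invertible in $\m(\cE)$ and the $\cM$ in which $n!$ is invertible.
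\end{theorem}
\begin{proof}
Propositions~\ref{prop:loci}, \ref{prop:univ} and~\ref{prop:coalg}, with Lemma~\ref{lem:products}, give the adjunction. Small limits of infinitesimal loci of order at most $n$ exist and are computed on underlying $\infty$-categories, because colimits and finite limits in such a limit are computed componentwise. Limits in $\Tens^{\leq n}$ are computed in the same way, and $\spectra(-)$ preserves them. So $\m$ preserves limits. It is comonadic by Lemma~\ref{lem:conservative} and the Barr--Beck theorem~\cite[4.7.3.5]{HA}.

Suppose $n!$ is invertible in $\cM$. By conservativity and the triangle identity, the last claim follows if the counit $\epsilon: \spectra(\Coalg(\cM)) \to \cM$ is an equivalence. Since $\epsilon\Sigma^\infty A = \bar{A}$, its value on a spectrum object $(A_k)$ is $\colim_k \Sigma^{-k}\bar{A}_k$.

The cofree coalgebra on $N \in \cM$, formed in $\operatorname{Pro}(\cM^+)$, is $\prod_{j=0}^n (N^{\otimes j})^{h\Sigma_j}$. Each factor is a natural retract of $N^{\otimes j}$, so this coalgebra lies in $\Coalg(\cM)$ and is cofree there. The right adjoint of $\epsilon$ sends $N$ to the sequence of cofree coalgebras on the $\Sigma^kN$. As in Proposition~\ref{prop:mSpf}, the factors with $j \geq 2$ vanish in the colimit defining $\epsilon$. So that right adjoint is fully faithful.

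It remains to show that $\epsilon(A) = 0$ implies $A = 0$. Suppose all $\bar{A}_k$ lie in $\cM^j$. Lemma~\ref{lem:cobar}(2), applied to $\mathbf{1} \to A_{k+1}$ over $A_{k+1}$, shows that $\Sigma\bar{A}_k \to \bar{A}_{k+1}$ has fibre in $\cM^{j+1}$. Hence so does $\Sigma^{-k}\bar{A}_k \to \epsilon(A) = 0$. Thus all $\bar{A}_k$ lie in $\cM^{j+1}$, and by induction they vanish.
\end{proof}

The coalgebra structure on $\m(\cE)$ sends $E$ to the sequence of coalgebras $\Sigma^\infty_+\Omega^\infty\Sigma^kE$. Formally, Theorem~\ref{thm:integral} resembles Joyal's description of $\delta$-rings as coalgebras for the Witt vector comonad~\cite{Joy85}. The extra structure cannot be omitted.

\begin{example}
Let $\cE = \Exc^2(\spectra^\omega,\spaces)$. Then $\cE$ and $\Spf \m(\cE)$ have equivalent tensor categories, but are not equivalent. In any $\Lie(\cM)$, each counit $\Sigma^\infty\Omega^\infty E \to E$ has a section, because every $E$ is a suspension spectrum by the proof of Proposition~\ref{prop:mSpf}. In $\cE$, take $E$ to be the identity functor of spectra. A section would split $P_2(\Sigma^\infty\Omega^\infty) \to \id$. Evaluate on $\Sigma^kH\mathbb{F}_2$ for large $k$, where the approximation $P_2$ is accurate in degrees below $3k-1$. We would find that
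\[ H^{2k+1}(\Sigma^kH\mathbb{F}_2;\mathbb{F}_2) \to H^{2k+1}(K(\mathbb{F}_2,k);\mathbb{F}_2) \]
is injective. However, its kernel contains $\mathrm{Sq}^{k+1}$.
\end{example}

\section{The Kock--Lawvere theorem} \label{sec:KL}

We now describe how the rational infinitesimal $\infty$-toposes sit inside all of $\Topos$.

\begin{lemma} \label{lem:rational}
The rational objects of an infinitesimal locus $\cL$ form an infinitesimal locus $\cL_{\Q}$. For each rational infinitesimal locus $\cL'$ we have
\[ \Fun^*(\cL',\cL) \simeq \Fun^*(\cL',\cL_{\Q}), \qquad \Fun^*(\cL,\cL') \simeq \Fun^*(\cL_{\Q},\cL'). \]
\end{lemma}
\begin{proof}
Put $\cE = \Fam(\cL)$ and $\rho Z = Z\langle 1 \rangle_{\Q}$. The sheafification of a presheaf of simply connected rational spaces is rational. As in the proof of Theorem~\ref{thm:main}, there is a natural map $X \to \rho_{\cE}X$ on $\cL$, which is an equivalence if $X$ is rational. It is inverted by $\rho_{\cE}$, as one sees on sections. Thus $\rho_{\cE}$ is a reflection onto $\cL_{\Q}$.

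The subcategory $\cL_{\Q}$ is closed under finite limits. It is closed under colimits because simply connected rational spaces are closed under colimits in $\spaces_*$. So it is an infinitesimal locus. Left exact functors preserve rational objects, which gives the first equivalence.

The reflection preserves colimits and finite products, so it is a morphism of loci by Lemma~\ref{lem:products}. By naturality, each morphism $\cL \to \cL'$ inverts the maps $X \to \rho_{\cE}X$. This gives the second equivalence.
\end{proof}

\begin{theorem} \label{thm:KL}
Let $\cX$ be any $\infty$-topos, and let $\cM$ range over rational tensor categories.
\begin{enumerate}
\item The functor $\m$ induces an equivalence
\[ \Fun^*(\Spf\cM,\cX) \simeq \Fun^\otimes(\cM,\m(\cX)). \]
\item For each point $x \in \Fun^*(\cX,\spaces)$ there is a rational tensor category $\m_x$, with natural equivalences
\[ \Fun^*(\cX,\Spf\cM) \times_{\Fun^*(\cX,\spaces)} \{x\} \simeq \Fun^\otimes(\m_x,\cM). \]
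\end{enumerate}
\end{theorem}
\begin{proof}
Put $\cL = \cX_*^\infty$. By Proposition~\ref{prop:loci}, Lemma~\ref{lem:rational} and Theorem~\ref{thm:main},
\[ \Fun^*(\Spf\cM,\cX) \simeq \Fun^*(\Lie(\cM),\cL_{\Q}) \simeq \Fun^\otimes(\cM,\m(\cL_{\Q})). \]
Now $\m(\cL_{\Q})$ is the full subcategory of rational objects in $\m(\cX)$, and every exact functor from $\cM$ lands there. This proves (1).

For (2), recall that $\Topos$ has pullbacks and that presheaf $\infty$-toposes are exponentiable~\cite[4.37]{AL18}. Exponentiating $\cX$ by $\Fun(K,\spaces)$ represents $\cY \mapsto \Fun(K,\Fun^*(\cX,\cY))$. Using $K = [2]$ and $K = [1]$, we obtain an $\infty$-topos $\cX'$ for which $\Fun^*(\cX',\cY)$ is the $\infty$-category of retractions
\[ \Delta x \to f \to \Delta x \]
in $\Fun^*(\cX,\cY)$. These $\infty$-categories are pointed, with zero objects $\Delta z$ for a fixed point $z$ of $\cX'$. Taking $\cY = \cX'$ gives a retraction $\Delta z \to \id \to \Delta z$.

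Let $\cX_x$ be the universal left exact localization of $\cX'$ that makes the maps $\Delta z(Z) \to Z$ $\infty$-connective. It is obtained by inverting the inclusions of the images of their iterated diagonals, for $Z$ in a set of generators. The point $z$ and the retraction descend to $\cX_x$. Both maps of the retraction are inverted by $z$, and both are equivalences on constant objects. So $\Delta z$ is a localization and a colocalization of $\cX_x$~\cite[5.2.7.4]{HTT}, with image equivalent to $\spaces$. It inverts exactly the $\infty$-connective maps. Hence $\cX_x$ is infinitesimal.

For infinitesimal $\cE$, the objects of $\Fun^*(\cX_x,\cE)$ are the retractions $\Delta x \to f \to \Delta x$ inverted by the hypercompletion $\Gamma$. Since $\Delta$ is adjoint to $\Gamma$ on both sides, such a retraction amounts to $f$ together with an equivalence $\Gamma f \simeq x$. The left side of (2) is therefore $\Fun^*(\cX_x,\Spf\cM)$. By Lemma~\ref{lem:rational} and Theorem~\ref{thm:main}, we may take $\m_x$ to be the tensor category of the rational part of the locus of $\cX_x$.
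\end{proof}

\begin{remark}
To read this as the Kock--Lawvere axiom, take the line to be the $\infty$-topos $\Fun^\omega(\spectra,\spaces)$, so that the algebra of functions on $\cX$ is $\spectra(\cX)$. Part (1) says that $\Spf\cM$ is the space of homomorphisms from $\cM^+$ to the line that send $\cM$ to $\infty$-connective objects. Propositions~\ref{prop:univ} and~\ref{prop:mSpf} say that the algebra of functions on that space is $\cM^+$ again.
\end{remark}

\begin{corollary}
Let $U$ be the geometric tangent structure of~\cite{Chi21}. For each Weil-algebra $A$, rational tensor category $\cM$ and $\infty$-topos $\cY$,
\[ \Fun^*(U^A(\Spf\cM),\cY) \simeq \Fun^\otimes(\cM,\m(T^A\cY)). \]
\end{corollary}
\begin{proof}
By~\cite[2.13, 2.15]{Chi21}, the left side is $\Fun^*(\Spf\cM,T^A\cY)$. Apply Theorem~\ref{thm:KL}(1).
\end{proof}

\begin{corollary}
Let $F: \spectra \to \spectra$ be any reduced finitary functor, with Goodwillie derivatives $\partial_kF$. For every $\infty$-topos $\cX$ and every rational $\infty$-connective $E \in \spectra(\cX)$, there is a natural equivalence
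\[ F_{\cX}(E) \simeq \bigoplus_{k \geq 1} (\partial_kF \otimes E^{\otimes k})_{h\Sigma_k}. \]
\end{corollary}
\begin{proof}
The free rational tensor category on one object $t$ is the $\infty$-category of symmetric sequences $\cM = \prod_{k \geq 1}\Fun(B\Sigma_k,\spectra_{\Q})$. By Theorem~\ref{thm:KL}(1), $\Spf\cM$ classifies rational $\infty$-connective spectra, with universal object $t$. The object $F_{\Spf\cM}(t)$ lies in $\m(\Spf\cM) \simeq \cM$, so it has the form $\bigoplus_k (C_k \otimes t^{\otimes k})_{h\Sigma_k}$. By naturality the formula holds for all $E$, with coefficients $C_k$.

To identify those, take $\cX = \Exc^n(\spectra_{\Q}^\omega,\spaces)$, and let $E$ be the inclusion $\spectra_{\Q}^\omega \to \spectra$. The formula then says that $P_nF(N) \simeq \bigoplus_{k \leq n}(C_k \otimes N^{\otimes k})_{h\Sigma_k}$, naturally in $N \in \spectra_{\Q}^\omega$. So $C_k \simeq \Q \otimes \partial_kF$.
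\end{proof}

We finish with two examples, at opposite ends of the classification.

\begin{example}
If the product on $\cM$ is zero, then $\Lie(\cM) \simeq \cM \simeq \Coalg(\cM)$. Theorem~\ref{thm:integral} for $n = 1$ says that the infinitesimal $\infty$-toposes of order at most one are exactly the $\Fam(\cM)$ with $\cM$ presentable and stable. Ching's $T(\spaces)$ is the case $\cM = \spectra$, and its algebra of functions $\cM^+$ is the square-zero extension of $\spectra$ by itself.
\end{example}

\begin{example}
Let $S$ be a quasi-compact quasi-separated scheme over $\Q$, with derived $\infty$-category $\operatorname{QCoh}(S)$. An equivalence of nonunital algebras between unital algebras is uniquely unital~\cite[Sec.~5.4.4]{HA}. Bhatt~\cite[1.5]{Bha16} identifies morphisms of such schemes with unital tensor functors between their derived $\infty$-categories. By Theorem~\ref{thm:main}, the equivalences of $\infty$-toposes
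\[ \Spf\operatorname{QCoh}(S) \simeq \Spf\operatorname{QCoh}(S') \]
therefore correspond precisely to the isomorphisms $S \cong S'$. Thus each such scheme can be recovered from an $\infty$-topos whose hypercompletion is a single point.
\end{example}

\end{document}
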